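\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\todd}{\tau_{\mathrm{odd}}}
\newcommand{\ii}{\mathbf i}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Spanning expansions of graphs in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-expansion $G^{(k)}$ of a graph $G$ is the $k$-uniform hypergraph formed by enlarging each edge of $G$ with $k-2$ vertices of its own. Rao, Sanhueza-Matamala, Sun, Wang and Zhou [arXiv:2507.08324] recently showed that minimum codegree $n/2+o(n)$ forces the spanning expansion of every bounded-degree tree, and that $n/3+o(n)$ suffices if the tree has a vertex of even degree. We determine the minimum codegree threshold of each individual expansion up to an additive constant, for all $k\ge3$ and all separable graphs of bounded degree, including trees and planar graphs. The threshold is the larger of a max-cut parameter of $G$ and $n/p$, where $p$ is the least prime modulo which all degrees of $G$ equal $1$. In particular, we obtain an analogue of the K\"uhn--Osthus tiling theorem for the expansion of an arbitrary graph. The proof adapts the method by which Liu, Nie, Yang and Zhang build transferrals at small linear codegree. We also show that separability cannot be dropped.
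\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets of $V(H)$, its \emph{edges}. For a set $S$ of $k-1$ vertices, let $N(S)$ be the set of its \emph{neighbours}, the vertices $v$ with $S\cup\{v\}\in E(H)$. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N(S)|$. A \emph{perfect $F$-tiling} of $H$ is a partition of $V(H)$ into vertex sets of copies of $F$.

Let $G$ be a graph and $k\ge3$. The \emph{$k$-expansion} $G^{(k)}$ arises by adding $k-2$ new \emph{private} vertices to each edge of $G$, with different edges receiving different vertices. We call the vertices of $G$ the \emph{core} vertices. Perfect matchings and loose Hamilton cycles are spanning expansions, as are many hypertrees and tilings. The Dirac-type questions for all of these are instances of one problem.

\begin{problem}\label{prob}
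Let $G$ be a graph whose $k$-expansion has $n$ vertices. What is the least integer $t_k(G)$ such that every $n$-vertex $k$-graph $H$ with $\delta(H)\ge t_k(G)$ contains $G^{(k)}$?
\end{problem}

For graphs, such questions go back to Dirac~\cite{Dirac}. Hajnal and Szemer\'edi~\cite{HSz} found the minimum degree threshold for clique tilings, and K\"uhn and Osthus~\cite{KO} found the threshold for every fixed tile up to an additive constant. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} treated bounded-degree spanning trees, and B\"ottcher, Schacht and Taraz~\cite{BST} treated bounded-degree graphs of small bandwidth.

For $k\ge3$, Problem~\ref{prob} has been solved only for special graphs. When $G$ is a matching, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} determined the threshold, which is $n/2-O(1)$. When $G$ is a cycle it is $n/(2k-2)+o(n)$ by~\cite{KOloose,KKMO,HS}, and Han and Zhao~\cite{HZ} found the exact value. Tilings with a loose cycle were settled asymptotically by Mycroft~\cite{Myc} and exactly by Gao, Han and Zhao~\cite{GHZ}. Mycroft also gave an upper bound for every $k$-partite tile. It is asymptotically sharp for complete $k$-partite tiles and many others, and he left the threshold of the remaining ones open. Among tiles that are not $k$-partite, the known cases include $K_4^3$~\cite{KM}, certain long tight cycles~\cite{HLS}, and the generalised triangle~\cite{BKMM,LNYZ}. Lang~\cite{Lang} showed that every asymptotic tiling threshold is the maximum of a space, a divisibility and a covering threshold, which then have to be computed for each tile.

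Spanning expansions of trees were proposed by Stein~\cite{Stein}. Pehova and Petrova~\cite[Conjecture~6.2]{PP} conjectured that the threshold for loose Hamilton cycles suffices for all such trees of bounded degree. Rao, Sanhueza-Matamala, Sun, Wang and Zhou~\cite{RSSWZ} disproved this by finding an obstruction for trees whose degrees are all $1$ modulo $q$. They proved that $t_k(T)\le n/2+o(n)$ for every bounded-degree tree $T$, and that $t_k(T)\le n/3+o(n)$ if some degree of $T$ is even. These bounds are sharp for the worst trees in the two classes, but they do not give the threshold of a general tree.

We solve Problem~\ref{prob} up to an additive constant for all separable graphs of bounded degree. A graph $G$ is \emph{$\beta$-separable} if one can delete at most $\beta v(G)$ edges so that every component has at most $\beta v(G)$ vertices. Large bounded-degree graphs of sublinear bandwidth have this property. They include trees, planar graphs, and the members of any proper minor-closed class~\cite{BPTW}.

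The answer involves two parameters. For $X\subseteq V(G)$ put
\[
f(X):=|X|+e(G[X])+e(G-X),\qquad \todd(G):=\min_X f(X),
\]
and call $X$ \emph{optimal} if it attains the minimum. Equivalently, $\todd(G)$ is the least size of a set meeting every edge of $G^{(k)}$ in an odd number of vertices. Indeed, if such a set meets $V(G)$ in $X$, then it needs a private vertex in each edge of $G[X]$ and of $G-X$, and one for each of these edges is enough. Let $p(G)$ be the least prime dividing $d(v)-1$ for all $v\in V(G)$. If there is none, put $p(G):=\infty$ and $1/p(G):=0$.

\begin{theorem}[Main result]\label{thm:main}
For all integers $k\ge3$ and $\Delta\ge1$ there are $\beta>0$ and $C,n_0\in\mathbb N$ with the following property. Let $G$ be a $\beta$-separable graph with no isolated vertex and with maximum degree at most $\Delta$. If $G^{(k)}$ has $n\ge n_0$ vertices, then
\[
\left|\,t_k(G)-\max\left\{\todd(G),\frac{n}{p(G)}\right\}\right|\le C .
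\]
\end{theorem}

The lower bound comes from two constructions. For the first, fix a set $A$ of $\todd(G)-1$ vertices, and let the edges of $H_1$ be the $k$-sets meeting $A$ in an odd number of vertices. Then $H_1$ has no spanning copy of $G^{(k)}$. Since $\todd(G)\le n/2$ (see~\eqref{eq:basic}), we have $\delta(H_1)\ge\todd(G)-k$.

The second construction is that of~\cite{Myc,RSSWZ}. Suppose $p=p(G)<\infty$. Label $n$ vertices by $\varphi\colon V\to\Z_p$ so that each label is used at least $\lfloor n/p\rfloor-1$ times and the labels have nonzero sum. Let the edges of $H_2$ be the $k$-sets of sum zero, so that $\delta(H_2)\ge\lfloor n/p\rfloor-k$. Every vertex of $G^{(k)}$ has degree $1$ modulo $p$. Summing over the edges of a spanning copy would therefore give $\sum_v\varphi(v)=0$, so there is no such copy.

\subsection{Perfect tilings and hypertrees}

Applying Theorem~\ref{thm:main} to disjoint copies of a fixed graph gives an analogue of the K\"uhn--Osthus theorem.

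\begin{corollary}\label{cor:tiling}
Let $k\ge3$, let $J$ be a graph with no isolated vertex, and let $s$ be the order of $J^{(k)}$. For $n$ divisible by $s$, the minimum codegree threshold for a perfect $J^{(k)}$-tiling is
\[
\max\left\{\frac{\todd(J)}{s},\frac1{p(J)}\right\}n+O_{J,k}(1).
\]
\end{corollary}

For example, $K_t^{(k)}$ is not $k$-partite when $t>k$. Its threshold is given by $\todd(K_t)=\lfloor t^2/4\rfloor$ and by the least prime factor of $t-2$. The corollary also gives new values for $k$-partite tiles. Let $k=3$, and let $J$ be the double star whose centres carry $j$ and $j+1$ leaves, where $j\ge3$. The bounds of~\cite{Myc} place the coefficient of $n$ between $2/(4j+5)$ and $(j+1)/(4j+5)$. It equals $3/(4j+5)$.

If $T$ is a tree, then its smaller colour class shows that $\todd(T)\le v(T)/2=(n+k-2)/(2k-2)$.

\begin{corollary}\label{cor:trees}
If $T$ is a tree of maximum degree at most $\Delta$ and $T^{(k)}$ has $n$ vertices, then
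\[
\frac n{p(T)}-O_{k,\Delta}(1)\le t_k(T)\le\max\left\{\frac n{2k-2},\frac n{p(T)}\right\}+O_{k,\Delta}(1).
\]
\end{corollary}

Thus the codegree case of the Pehova--Petrova conjecture holds precisely for the trees with $p(T)>2k-2$. The corollary also replaces the error terms in the two bounds quoted from~\cite{RSSWZ} by constants.

\subsection{Proof strategy}

Until the end of Section~\ref{sec:ext} we fix $k\ge3$ and $\Delta\ge1$, and put $\alpha:=1/(k\Delta)$. The graph $G$ has no isolated vertex and has maximum degree at most $\Delta$. The $k$-graphs $F:=G^{(k)}$ and $H$ both have $n$ vertices, and $\tau:=\todd(G)$. We have
\begin{equation}\label{eq:basic}
\alpha n\le\tau\le n/2\qquad\text{and}\qquad v(G)\ge\alpha n .
\end{equation}
Indeed, a set meeting all edges of $F$ has at least $e(G)/\Delta\ge\alpha n$ vertices, and a uniformly random $X$ has $\mathbb E f(X)=(v(G)+e(G))/2\le n/2$.

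We treat hosts that resemble $H_1$ separately. Given a partition $(A,B)$ of $V(H)$, the \emph{type} of a set is the number of its vertices in $A$.

\begin{definition}
The pair $(G,H)$ is \emph{$\gamma$-extremal} if $V(H)$ has a partition $(A_0,B_0)$ with $|A_0|=\tau$ such that at most $\gamma n^k$ edges have type $0$ and one of the following holds:
\begin{itemize}
\item[(E1)] $e(G[X])\le\gamma n$ for every optimal set $X$;
\item[(E2)] at most $\gamma n^k$ edges have type $2$.
\end{itemize}
\end{definition}

\begin{lemma}[Extremal case]\label{lem:ext}
Suppose $1/n\ll\gamma,1/C\ll\alpha$. If $\delta(H)\ge\max\{\tau,n/p(G)\}+C$ and $(G,H)$ is $\gamma$-extremal, then $H$ contains $F$.
\end{lemma}

In the other case we use absorption~\cite{RRS}, in the lattice-based form developed in~\cite{KM,Han}. Our starting point is an idea of Liu, Nie, Yang and Zhang~\cite{LNYZ}, which works at any positive linear codegree. They split the host into boundedly many parts, and colour a $(k-1)$-set by the part holding nearly all of its neighbours. Many local disagreements between colours yield a transferral, which merges two parts. If there are few, then the colour is almost determined by the index vector. For the generalised triangle this second outcome also yields a transferral.

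For expansions it need not, as $H_2$ shows. We therefore colour edges by elements of the quotient group of the lattice, and prove that this colouring is almost constant. Hence the parts that cannot be merged form a finite abelian group in which nearly all edges have the same sum. The codegree and the degrees of $G$ then let us correct any error in that group. The gadgets we use are those of~\cite{RSSWZ}, where the codegree exceeds $n/3$ and at most two parts arise.

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Suppose $1/n\ll\xi\ll\rho\ll\alpha$. Let $G_1$ be a graph of maximum degree at most $\Delta$ with $\rho n/2\le v(G_1^{(k)})\le\rho n$. Let $Z\subseteq V(G_1)$ contain all its isolated vertices, where $|Z|\le\xi n$. Let $p$ be the least prime dividing $d_{G_1}(v)-1$ for all $v\in V(G_1)\setminus Z$, or $\infty$ if there is none. Suppose that
\[
\delta(H)\ge\max\{\alpha n,\ n/p+2(k+1)/\alpha\}.
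\]
Then there are sets $R_0\subseteq W\subseteq V(H)$ with $|W|=v(G_1^{(k)})$ and an injection $\psi_Z\colon Z\to W\setminus R_0$ such that:
\begin{itemize}
\item[\rm(A1)] every $(k-1)$-set has more than $\xi n$ neighbours in $R_0$;
\item[\rm(A2)] whenever $R'\subseteq R_0$ and $U\subseteq V(H)\setminus W$ satisfy $|R'|=|U|\le\xi n$, the map $\psi_Z$ extends to an embedding of $G_1^{(k)}$ with image $(W\setminus R')\cup U$.
\end{itemize}
\end{lemma}

Most of $F$ is embedded by the next lemma. Its proof orders the host vertices by dual weights, as in~\cite{KM,BKMM,LNYZ}.

\begin{lemma}[Almost cover lemma]\label{lem:cover}
Suppose $1/n\ll\beta\ll\xi\ll\rho\ll\gamma\ll\alpha$, that $\delta(H)\ge\tau$, and that $(G,H)$ is not $\gamma$-extremal. Let $W\subseteq V(H)$ with $|W|\le\rho n$. Let $G_2\subseteq G$ have components of order at most $\beta n$ and satisfy $v(G_2^{(k)})\le n-|W|$. Then $H-W$ contains $G_3^{(k)}$ for some union $G_3$ of components of $G_2$ with $v(G_3^{(k)})\ge v(G_2^{(k)})-\xi n$.
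\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Choose $1/n\ll\beta\ll\xi\ll\rho\ll\gamma,1/C\ll\alpha$. In view of $H_1$ and $H_2$, it suffices to embed $F$ when $\delta(H)\ge\max\{\tau,n/p(G)\}+C$. By Lemma~\ref{lem:ext} we may assume that $(G,H)$ is not $\gamma$-extremal.

Let $D$ contain one vertex of each degree occurring in $G$. Take a set of edges witnessing separability, and remove from it the at most $\Delta^2$ edges meeting $D$. The resulting set $E_0$ has at most $\beta n$ edges, and the components of $G-E_0$ have order at most $2\Delta^2\beta n$. Let $G_1$ be a union of these components that contains $D$ and satisfies $\rho n/2\le v(G_1^{(k)})\le\rho n$. Let $G_2$ be the union of the others, and let $Z$ be the set of vertices of $G_1$ incident with $E_0$. Vertices of $G_1$ outside $Z$ have the same degree in $G_1$ as in $G$, and $D\cap Z=\emptyset$. So Lemma~\ref{lem:abs} applies with $p=p(G)$, and gives $R_0$, $W$ and $\psi_Z$.

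Apply Lemma~\ref{lem:cover}, with $\xi/2$ and $2\Delta^2\beta$ in place of $\xi$ and $\beta$, to embed $G_3^{(k)}$ in $H-W$. At most $\xi n/2+k\beta n\le\xi n$ vertices of $F$ lie outside $G_1^{(k)}\cup G_3^{(k)}$, and we embed them in $R_0$. First place the core vertices arbitrarily. Each edge outside $G_1\cup G_3$ now has images for both ends, where we use $\psi_Z$ on $Z$. Give it $k-3$ unused vertices of $R_0$, and complete it by an unused neighbour in $R_0$, which exists by (A1).

Let $R'$ be the part of $R_0$ so used, and let $U$ be the set of uncovered vertices outside $W$. Then $|U|=n-|W|-v(G_3^{(k)})=|R'|$, and (A2) completes the embedding.
\end{proof}

\noindent\textbf{Notation.}
We write $[r]=\{1,\dots,r\}$, and $v(\cdot)$ and $e(\cdot)$ for the numbers of vertices and edges. In a graph, $N[u]$ is the closed neighbourhood of $u$. A statement made under $x\ll y$ holds whenever $x$ is small enough in terms of $y$, $k$ and $\Delta$. Constants in $O(\cdot)$ depend only on $k$, $\Delta$ and any subscript. We omit inessential roundings.

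An \emph{ordered edge} is a $k$-tuple whose entries form an edge. An \emph{extension} of a pair $xy$ is a $(k-2)$-tuple $P$ such that $(x,y,P)$ is an ordered edge. We also use $N(S)$ for tuples $S$, with $N(S)=\emptyset$ if $S$ has a repeated entry. If $\delta(H)\ge\alpha n$, then each pair of distinct vertices has at least $\alpha n^{k-2}/2$ extensions, and each vertex lies in $N(S)$ for at least $\alpha n^{k-1}/2$ tuples $S$. A \emph{homomorphism} maps every edge onto an edge.

\section{Absorbing}\label{sec:abs}

This section proves Lemma~\ref{lem:abs}. Throughout it, $\delta(H)\ge\alpha n$.

\subsection{Main tools}

Given a partition $\{V_1,\dots,V_r\}$ of $V(H)$, the \emph{index vector} of a set $S$ is $\ii(S)=(|S\cap V_i|)_{i\in[r]}$. Let $\mathbf u_1,\dots,\mathbf u_r$ be the unit vectors, and let $\Z^r_0$ be the group of integer vectors with coordinate sum zero. The vectors $\mathbf u_i-\mathbf u_j$ are called \emph{transferrals}. The next two gadgets are versions of the diamond chains and the expansions of $K_{2,d}$ in~\cite{RSSWZ}.

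\begin{definition}
Let $S$ be a $(k-1)$-tuple and $b$ a vertex. An \emph{$(S,b)$-chain} is a tuple $(S_1,a_1,S_2,a_2)$ of $2k$ distinct vertices, with $S_1,S_2$ of length $k-1$, such that
\[
a_1\in N(S)\cap N(S_1),\qquad a_2\in N(S_1)\cap N(S_2),\qquad b\in N(S_2).
\]
A \emph{$d$-switcher} is a tuple $(y_1,\dots,y_d,I,I')$ of distinct vertices, where $I=(x,P_1,\dots,P_d)$ and $I'=(x',P'_1,\dots,P'_d)$, such that $P_i$ is an extension of $xy_i$ and $P'_i$ is an extension of $x'y_i$ for each $i$. Its \emph{vector} is $\ii(I')-\ii(I)$.
\end{definition}

Chains will exchange vertices within a part, and switchers will change index vectors. The following lemma is proved in Appendix~\ref{app:part}.

\begin{lemma}[Partition lemma]\label{lem:part}
Suppose $1/n\ll\theta\ll\alpha$. There are a partition $\{V_1,\dots,V_r\}$ of $V(H)$ into parts of size at least $\theta n$, and for each vertex $a$ a family $\mathcal S(a)$ of at least $\theta n^{k-1}$ tuples $S$ with $a\in N(S)$, such that the following holds. If $a$ and $b$ lie in the same part and $S\in\mathcal S(a)$, then there are at least $\theta n^{2k}$ different $(S,b)$-chains.
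\end{lemma}

\subsection{Merging}

Fix constants $1/n\ll\lambda\ll\eta\ll\theta\ll\alpha$, a partition as in Lemma~\ref{lem:part}, and $d\in[\Delta]$. A $d$-switcher has $m:=d+2+2d(k-2)$ vertices, and there are $O_\theta(1)$ possibilities for its vector. Call a vector \emph{robust} if it is the vector of at least $\lambda n^m$ different $d$-switchers. The robust vectors generate a lattice $\mathcal L\subseteq\Z^r_0$, and we put
\[
Q:=\Z^r_0/\mathcal L,\qquad \varphi(v):=\mathbf u_i-\mathbf u_1+\mathcal L\quad\text{for }v\in V_i .
\]
The \emph{label} $\varphi(S)$ of a set or tuple $S$ is the sum of $\varphi$ over its entries. Two parts receive the same label exactly when $\mathcal L$ contains the corresponding transferral. The next two lemmas describe what remains after all such parts have been merged.

\begin{lemma}\label{lem:mono}
There is $c\in Q$ such that all but at most $\eta n^k$ ordered edges have label $c$.
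\end{lemma}

\begin{lemma}\label{lem:group}
For each $q\in Q$, at least $\theta^kn^{k-1}$ tuples of $k-1$ vertices have at least $\alpha n/2$ neighbours in $\varphi^{-1}(q)$. In particular, $|\varphi^{-1}(q)|\ge\alpha n/2$ and $|Q|\le2/\alpha$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:abs}]
Choose $\xi\ll\rho_1\ll\rho\ll\lambda\ll\eta\ll\theta\ll\alpha$. Degrees and distances refer to $G_1$. Let $D$ contain one vertex of each degree occurring in $V(G_1)\setminus Z$, chosen outside $Z$. Since $v(G_1)\ge\alpha\rho n/2$, for some $d\in[\Delta]$ there are $\sqrt{\rho_1}\,n$ vertices of degree $d$ outside $Z$ that are at distance at least $3$ from each other and from $D$. We use the expanded stars at these vertices, each at most once, and define $\mathcal L,Q,\varphi,c$ with this $d$. To \emph{place an edge on $(S,a)$} is to map one edge of a fresh star onto $S\cup\{a\}$, with $a$ the image of a private vertex.

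We build an embedding $\psi$ together with a set $R$ of spare vertices. A vertex is \emph{unused} if it is not yet in $R$ or in the image of $\psi$. Steps 1--5 use only $O_\theta(\rho_1n)$ stars and vertices.

\step{Step 1: residues from the codegree.}
Let $g:=\gcd\{d(v)-1:v\in D\}$, and start with $\Sigma:=gQ$. While $\Sigma\ne Q$, let $Q':=\{q:\Sigma+q=\Sigma\}$. This is a proper subgroup containing $gQ$. As $g$ annihilates $Q/Q'$, the index of $Q'$ has a prime factor dividing $g$, and so is at least $p$. Hence some coset $K$ of $Q'$ satisfies $|\varphi^{-1}(K)|\le n/p$.

By Lemma~\ref{lem:group}, choose an unused tuple $S$ and an unused $z\in N(S)$ with $\varphi(z)\in K$. At least $2(k+1)/\alpha\ge(k+1)|Q|$ neighbours of $S$ have label outside $K$. There have been fewer than $|Q|$ earlier rounds, each using $k+1$ vertices, so one of these neighbours, say $z'$, is unused. Place an edge on $(S,z)$, put $z'$ in $R$, and replace $\Sigma$ by $\Sigma+\{0,\varphi(z')-\varphi(z)\}$. The new set is strictly larger, since $\varphi(z')-\varphi(z)\notin Q'$. We end with $\Sigma=Q$.

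\step{Step 2: residues from the degrees.}
Call a pair \emph{sound} if at least $\alpha n^{k-2}/4$ of its extensions give edges of label $c$. By Lemma~\ref{lem:mono}, $O(\eta n^2)$ pairs are not sound. Pick a random unused image for each neighbour of $D$ outside $D$. For each map $\omega\colon D\to Q$ and each $v\in D$, pick a random unused vertex $\pi_\omega(v)$ of label $\omega(v)$. There are $O(1)$ choices, each from at least $\alpha n/4$ vertices. So with positive probability the chosen vertices are distinct and all their pairs are sound.

Adding private vertices greedily, we extend each $\pi_\omega$ to an embedding of the edges meeting $D$ onto edges of label $c$. These embeddings agree on the neighbours of $D$ outside $D$. The rest of the image of $\pi_\omega$ is a set $I_\omega$, and we keep these sets pairwise disjoint. Summing labels over the edges gives
\[
\varphi(I_\omega)-\varphi(I_0)=\sum_{v\in D}(1-d(v))\,\omega(v),
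\]
and by B\'ezout's identity these differences cover $gQ$. Let $\psi$ agree with $\pi_0$, and put $I_\omega$ in $R$ for all $\omega\ne0$.

\step{Step 3: chains.}
Call $(S,b)$ \emph{valid} if $S\in\mathcal S(a)$ for some $a$ in the part of $b$. Sample $\rho_1n$ tuples from $V(H)^{2k}$ uniformly and independently. By Chernoff's inequality, with high probability every valid $(S,b)$ has at least $\theta\rho_1n/4$ sampled chains on unused vertices. By Markov's inequality, with probability at least $1/2$ only $O(\rho_1^2n)$ pairs of sampled tuples intersect. Discard the intersecting tuples, and those that are not chains on unused vertices. We are left with disjoint chains, at least $\theta\rho_1n/8$ for each valid pair. For each chain, place edges on $(S_1,a_1)$ and $(S_2,a_2)$.

\step{Step 4: switchers.}
For each robust vector, greedily choose $\rho_1n$ disjoint switchers with this vector on unused vertices. This is possible since $\rho_1\ll\lambda$. For each of them, map a fresh star onto $(y_1,\dots,y_d,I)$ with centre at $x$, and put $I'$ in $R$.

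\step{Step 5: the reservoir.}
A random set $R_0$ of $\rho_1n$ unused vertices satisfies (A1) with high probability. Fix such a set and add it to $R$. For every $a\in R$, choose an unused tuple $S_a\in\mathcal S(a)$ and place an edge on $(S_a,a)$.

\medskip
Finally, extend $\psi$ greedily to all of $G_1^{(k)}$, placing the core vertices first. This is possible since $\rho<\alpha$. Let $W$ be the image and let $\psi_Z:=\psi|_Z$. Every vertex of $R$ is the image of a private vertex, so $\psi(Z)\cap R_0=\emptyset$.

To check (A2), let $R'$ and $U$ be given. A \emph{move} replaces $z$ by $z'$ in Step~1, or $\pi_0$ by some $\pi_\omega$ in Step~2, or $I$ by $I'$ in Step~4. It exchanges an \emph{old} set for a \emph{new} subset of $R\setminus R_0$, and its vector is $\ii(\text{new})-\ii(\text{old})$. Since $\Sigma=Q$, some moves from Step~1 and at most one from Step~2 have total vector congruent to $\ii(U)-\ii(R')$ modulo $\mathcal L$. The remainder $\mathbf x\in\mathcal L$ has $\|\mathbf x\|_1\le3\xi n$.

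The set of robust vectors is closed under negation, and there are $O_\theta(1)$ possibilities for it. Expanding $\mathbf x$ in a fixed basis of $\mathcal L$ thus writes $\mathbf x$ as a sum of $O_\theta(\xi n)$ robust vectors. Step~4 supplies distinct moves with these vectors. Perform all the chosen moves. Let $R''$ be the union of $R'$ and the new sets, and $U''$ the union of $U$ and the old sets. Then $\ii(R'')=\ii(U'')$ and $|R''|<\theta\rho_1n/8$.

Pair each $a\in R''$ with a vertex $b\in U''$ in the same part, and assign distinct $(S_a,b)$-chains to the pairs. For each pair, replace the three edges
\[
(S_a,a),\ (S_1,a_1),\ (S_2,a_2)\qquad\text{by}\qquad (S_a,a_1),\ (S_1,a_2),\ (S_2,b).
\]
The result is a homomorphism that covers each vertex of $(W\setminus R')\cup U$ exactly once and covers nothing else. The only core vertices that moved are centres of stars and vertices of $D$. Hence it is an embedding extending $\psi_Z$.
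\end{proof}

\subsubsection{Proofs of Lemmas~\ref{lem:mono} and~\ref{lem:group}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:mono}]
Choose $x,x',y_1,\dots,y_d\in V(H)$ uniformly and independently. Given these, choose independent uniform extensions $P_i$ of $xy_i$ and $P'_i$ of $x'y_i$, using an arbitrary fixed tuple when the two vertices coincide. Write $e_i=(x,y_i,P_i)$ and $e'_i=(x',y_i,P'_i)$. The outcome is a switcher with probability $1-O(1/n)$, and each switcher has probability at most $(2/\alpha)^{2d}n^{-m}$. So with probability at least $1-\sqrt\lambda$ we obtain a switcher with a robust vector. In that event $\varphi(I)=\varphi(I')$, that is,
\begin{equation}\label{eq:switch}
\sum_{i=1}^d\bigl(\varphi(e_i)-\varphi(e'_i)\bigr)=(d-1)\bigl(\varphi(x)-\varphi(x')\bigr).
\end{equation}

We now fix some of the variables without increasing the probability that~\eqref{eq:switch} fails. First fix $x'$. Given $x$, the triples $(y_i,P_i,P'_i)$ are independent, so for each $x$ we may fix those with $i\ge2$. Then~\eqref{eq:switch} reads $\varphi(e_1)=h(x)+\varphi(e'_1)$ for some $h\colon V(H)\to Q$. Given $y_1$, the tuple $P'_1$ is independent of $(x,P_1)$, so we may also fix it for each $y_1$. This yields $h'\colon V(H)\to Q$ such that $\varphi(e_1)=h(x)+h'(y_1)$ with probability at least $1-\sqrt\lambda$. Every ordered edge is the value of $e_1$ with probability at least $n^{-k}$. Thus all but $\sqrt\lambda\,n^k$ ordered edges satisfy
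\[
\varphi(v_1,\dots,v_k)=h(v_1)+h'(v_2).
\]

Call an edge \emph{consistent} if all its orderings satisfy this equation, and colour each vertex $v$ by $(h(v),h'(v))$. If $u,v,z$ are distinct vertices of a consistent edge, then
\[
h(u)+h'(z)=h(v)+h'(z)\qquad\text{and}\qquad h(z)+h'(u)=h(z)+h'(v).
\]
As $k\ge3$, consistent edges are therefore monochromatic. A pair of differently coloured vertices has at least $\alpha n^{k-2}/2$ extensions, and none of them gives a consistent edge. So there are $O(\sqrt\lambda\,n^2)$ such pairs, and some colour class misses only $O(\sqrt\lambda\,n)$ vertices. All consistent edges in this class have the same label, and only $O(\sqrt\lambda\,n^k)\le\eta n^k$ ordered edges are not of this kind.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:group}]
The set $Q_0:=\varphi(V(H))$ contains $0$ and generates $Q$, and each of its elements is the label of at least $\theta n$ vertices. Let $q_1,\dots,q_{k-1}\in Q_0$. At least $(\theta n)^{k-1}/2$ tuples of distinct vertices have these labels. By Lemma~\ref{lem:mono}, at most $2\eta n^{k-1}/\alpha$ tuples lie in more than $\alpha n/2$ edges of label other than $c$. Hence at least $\theta^kn^{k-1}$ tuples have at least $\alpha n/2$ neighbours of label $c-\sum_iq_i$.

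In particular, $c-q-q'\in Q_0$ for all $q,q'\in Q_0$. Applying this again to $c-q-q'$ and $0$ gives $q+q'\in Q_0$. So the finite set $Q_0$ is a subgroup, and $Q_0=Q$. Now take $q_1=c-q$ and $q_2=\dots=q_{k-1}=0$.
\end{proof}

\section{Almost spanning embeddings}\label{sec:cover}

We derive Lemma~\ref{lem:cover} from a fractional version. Throughout this section $G$, $H$, $W$ and the constants are as in that lemma, and $V':=V(H)\setminus W$.

\subsection{Fractional embeddings}

Let $1/n\ll\zeta\ll\xi$, and let $H^*$ be obtained from $H[V']$ by deleting at most $\zeta n^k$ edges. For weights $w$ on $V'$ and $S\subseteq V'$, write $w(S)=\sum_{v\in S}w(v)$. The next lemma is proved in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:weights}
If $w\colon V'\to[0,\infty)$ vanishes on at least $\xi n$ vertices, then some homomorphism $\psi\colon F\to H^*$ satisfies $\sum_{u\in V(F)}w(\psi(u))\le w(V')$.
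\end{lemma}

\begin{lemma}\label{lem:frac}
Let $Y\subseteq V(F)$ with $|Y|\le|V'|$. There is a random homomorphism $\psi\colon F\to H^*$ such that $\mathbb E|Y\cap\psi^{-1}(v)|\le1+2\xi$ for all $v\in V'$.
\end{lemma}

\begin{proof}
Otherwise Farkas' lemma gives weights $w\ge0$ such that $\sum_{u\in Y}w(\psi(u))>(1+2\xi)w(V')$ for every homomorphism $\psi$. Let $a$ be the $\lceil\xi n\rceil$th smallest weight, and put $\tilde w:=\max\{w-a,0\}$. Then $w(V')\ge\tilde w(V')+(|V'|-\xi n)a$. The homomorphism given by Lemma~\ref{lem:weights} for $\tilde w$ satisfies
\[
\sum_{u\in Y}w(\psi(u))\le a|V'|+\tilde w(V')\le(1+2\xi)w(V'),
\]
a contradiction.
\end{proof}

The \emph{density} of disjoint sets $(U_1,\dots,U_k)$ is the proportion of ordered edges in $U_1\times\dots\times U_k$. The sets form an \emph{$\eps$-regular} tuple if passing to subsets $U'_i\subseteq U_i$ with $|U'_i|\ge\eps|U_i|$ changes the density by at most $\eps$.

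\begin{theorem}[Weak regularity lemma~\cite{Chung,FR}]\label{thm:reg}
For every $\eps>0$ there is $T_0$ such that every sufficiently large $k$-graph on $n$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\eps\le t\le T_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps t^k$ of the $k$-subsets of $\{V_1,\dots,V_t\}$ are $\eps$-regular.
\end{theorem}

\begin{proof}[\bf Proof of Lemma~\ref{lem:cover}]
Put $\xi_0:=\xi/10$ and choose $\beta\ll\eps\ll\zeta\ll\xi_0$. Apply Theorem~\ref{thm:reg} to $H[V']$, and let $m$ be the size of the clusters $V_1,\dots,V_t$. We may assume $\beta\ll1/T_0$. Let $H^*$ consist of the edges lying in $\eps$-regular tuples of distinct clusters of density at least $\zeta$. At most $3\eps n^k+\zeta n^k/k!\le\zeta n^k$ edges are lost. Apply Lemma~\ref{lem:frac} with $\xi_0$ and $Y=V(G_2^{(k)})$.

Independently for each component $J$ of $G_2$, sample a copy $\psi_J$ of the random homomorphism, and retain $J$ with probability $1-5\xi_0$. Assign each vertex $u$ of $J^{(k)}$ to the cluster of $\psi_J(u)$. The number of retained vertices assigned to a given cluster has mean at most $(1-3\xi_0)m$. The number of discarded vertices has mean at most $5\xi_0n$. Each of these numbers has variance at most $\sum_Jv(J^{(k)})^2=O(\beta n^2)$. By Chebyshev's inequality, in some outcome each cluster receives at most $(1-2\xi_0)m$ vertices and at most $\xi n$ vertices are discarded. Let $G_3$ be the union of the retained components.

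We embed these components one at a time, respecting the assignment. When we reach $J$, let $U(u)$ be the unused part of the cluster of $u$, so that $|U(u)|\ge2\xi_0m$. Consider an edge $uv$ of $J$ with private vertices $z_1,\dots,z_{k-2}$. Call a pair in $U(u)\times U(v)$ \emph{good} if at least a $\zeta/4$ proportion of $\prod_iU(z_i)$ extends it. By regularity, between any subsets of $U(u)$ and $U(v)$ of size at least $\eps m$, at least a $\zeta/4$ proportion of the pairs is good.

Embed the core vertices of $J$ in turn. For an unembedded $v$, let $C(v)\subseteq U(v)$ consist of the vertices forming good pairs with the images of all embedded neighbours of $v$. We maintain $|C(v)|\ge(\zeta/4)^j|U(v)|$, where $j$ is the number of these neighbours. When embedding $u$, each unembedded neighbour $v$ rules out fewer than $\eps m$ vertices of $C(u)$, namely those forming good pairs with fewer than $\zeta|C(v)|/4$ vertices of $C(v)$. Since $(\zeta/4)^\Delta\cdot2\xi_0m>\Delta\eps m+\beta n$, an unused choice remains.

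Each edge of $J$ now has at least $(\zeta/4)(2\xi_0m)^{k-2}$ extensions in the prescribed sets. At any time only $O(\beta nm^{k-3})$ of them meet vertices used for $J^{(k)}$. So the private vertices can be chosen greedily.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

\begin{proof}
Choose $\zeta\ll\mu\ll\xi$ and $\rho\ll\gamma_0\ll\gamma$. Put $\chi:=\Delta+1$, and fix a proper colouring $\kappa\colon V(G)\to[\chi]$. Let $T$ consist of the $\lfloor\tau-2\rho n\rfloor$ heaviest vertices of $V'$, let $M:=V'\setminus T$, and let $q$ be the largest weight in $M$. Then $|M|\ge n/2$, and every $(k-1)$-set has at least $\rho n$ neighbours in $M$.

Let $L\subseteq V'$ with $|L|\ge\xi n$. A pair in $V'$ is \emph{$L$-rich} if it has at least $\mu n^{k-2}$ extensions in $L^{k-2}$. It is \emph{damaged} if at least $\mu n^{k-2}$ of its extensions give deleted edges. A tuple is \emph{clean} if its entries are distinct and contain no damaged pair. We use three facts.
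\begin{itemize}
\item[(F1)] Any family of $\mu^2n^j$ tuples of length $j\le2\chi+1$ contains a clean tuple.
\item[(F2)] An undamaged pair of distinct vertices has an extension in $H^*$ lying in $L^{k-3}\times M$. If the pair is $L$-rich, then it has one lying in $L^{k-2}$.
\item[(F3)] If $L_0\subseteq L$ and $|L_0|\ge\xi n$, then in at least $\mu n^{2\chi}$ tuples $(x_1,\dots,x_\chi,y_1,\dots,y_\chi)\in L_0^\chi\times M^\chi$ every pair $x_iy_j$ is $L$-rich.
\end{itemize}
Fact (F1) holds because only $O(\zeta n^2/\mu)$ pairs are damaged. For (F2), every pair has at least $(\xi n/2)^{k-3}\rho n>\mu n^{k-2}$ extensions in $L^{k-3}\times M$ before the deletion. For (F3), put $\sigma:=(\xi/2)^{k-2}\rho/2$. Each $x\in L_0$ lies in at least $2\sigma n^{k-1}$ ordered edges of $\{x\}\times L^{k-2}\times M$, so it forms an $L$-rich pair with at least $\sigma n$ vertices of $M$. Two applications of Jensen's inequality give at least $\sigma^{\chi^2}|L_0|^\chi|M|^\chi\ge\mu n^{2\chi}$ tuples.

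A \emph{frame} is a clean tuple $(x_1,\dots,x_\chi,y_1,\dots,y_\chi)$ in which all $x_i$ lie in $L$ and all pairs $x_iy_j$ are $L$-rich. A frame and an optimal set $X$ define a homomorphism $F\to H^*$ as follows. Send $v\in X$ to $y_{\kappa(v)}$ and $v\notin X$ to $x_{\kappa(v)}$. Extend each edge by (F2), inside $L$ whenever its pair is $L$-rich. At most $f(X)=\tau$ vertices are mapped outside $L$, and each of them goes to $M$ or to some $y_j$.

First let $L$ be the set of vertices of weight zero. By (F3) and (F1) there is a frame with all $y_j\in M$, and its homomorphism has weight at most $\tau q$. So we may assume that $w(V')<\tau q$, and rescale so that $q=1$. Then
\[
w(V')\ge|T|\ge\tau-3\rho n\qquad\text{and}\qquad w(M)+\sum_{v\in T}(w(v)-1)\le3\rho n .
\]
Put $\eta:=\sqrt{3\rho}$, and from now on let
\[
L:=\{v\in M:w(v)\le\eta\},\qquad A_1:=\{v\in V'\setminus L:w(v)\le1+\eta\}.
\]
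At most $\eta n$ vertices of $M$ lie outside $L$, and at most $\eta n$ vertices of $V'$ lie outside $L\cup A_1$. Hence there is a partition $(A_0,B_0)$ of $V(H)$ with $|A_0|=\tau$, $|B_0\triangle L|\le\eta n$ and $|A_0\triangle A_1|\le3\eta n$. Note that $M\subseteq L\cup A_1$.

It suffices to find a homomorphism into $H^*[L\cup A_1]$ mapping at most $\tau-2\eta n$ vertices outside $L$. Its weight is then at most $\eta n+\tau-2\eta n\le w(V')$.

\step{Case 1.} More than $\gamma_0n^k$ edges have type $0$.

Then $e(H[L])\ge\gamma_0n^k/2$, so $L$ contains at least $2\gamma_0n^2$ ordered $L$-rich pairs. Thus at least $\gamma_0n$ vertices $z\in L$ have at least $\gamma_0n$ rich partners in $L$. Apply (F3) to the set of partners of each such $z$, and then apply (F1). We obtain a clean tuple consisting of a vertex $z\in L$ and a frame, with all $y_j\in M$ and all pairs $zx_i$ being $L$-rich.

Let $X$ be an optimal set of maximum size. Every $v\notin X$ has a neighbour in $X$, since otherwise $f(X\cup\{v\})=f(X)+1-d(v)\le f(X)$. So some colour class $X_1$ of $X$ has at least $v(G)/\chi^2\ge2\eta n$ vertices. Define the homomorphism as before, except that $X_1$ is sent to $z$. Edges between $X$ and its complement still have all their private vertices in $L$. So at most $\tau-|X_1|$ vertices are mapped outside $L$.

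\step{Case 2.} At most $\gamma_0n^k$ edges have type $0$.

Since $(G,H)$ is not $\gamma$-extremal, some optimal $X$ has $e(G[X])>\gamma n$, and more than $\gamma n^k$ edges have type $2$. The latter implies that $A_1$ contains at least $\gamma n^2/2$ ordered $L$-rich pairs.

Every $(k-1)$-subset of $B_0$ has at least $|A_0|$ neighbours, so it has no more non-neighbours in $A_0$ than neighbours in $B_0$. Hence there are at most $k\gamma_0n^k$ non-edges of type $1$. It follows that only $O(\gamma_0n^2)$ pairs in $L\times A_1$ fail to be $L$-rich. Therefore at least
\[
\bigl((\gamma/2)(\alpha/2)^{2\chi-2}-O(\gamma_0)\bigr)n^{2\chi}\ge\mu n^{2\chi}
\]
tuples in $L^\chi\times A_1^\chi$ have $y_1y_2$ and all $x_iy_j$ rich. By (F1), one of them is a frame. Permute the colours so that at least $\gamma n/\chi^2\ge2\eta n$ edges of $G[X]$ have ends coloured $1$ and $2$. These edges are extended inside $L$, so at most $\tau-2\eta n$ vertices are mapped outside $L$.
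\end{proof}

\section{The extremal case}\label{sec:ext}

To prove Lemma~\ref{lem:ext}, we embed a small part of $F$ by hand and finish with the following packing lemma. It is a routine consequence of the lopsided local lemma, and is proved in Appendix~\ref{app:pack}.

\begin{lemma}\label{lem:pack}
Suppose $1/n\ll\eps\ll\alpha$. Let $F'$ and $\overline H$ be $k$-graphs on $n$ vertices, where $F'$ has at most $n$ edges and maximum vertex degree at most $\Delta$. Let $(A',B')$ and $(A,B)$ be partitions of their vertex sets with $|A'|=|A|$ and $|A|,|B|\ge\alpha n/2$. Let $\psi$ be an injection from at most $\eps n$ vertices of $F'$ to $V(\overline H)$ that respects the partitions. Suppose that:
\begin{itemize}
\item[\rm(i)] each edge of $F'$ has at most one vertex in the domain of $\psi$;
\item[\rm(ii)] each vertex of $\overline H$ either lies in at most $\eps n^{k-1}$ edges or is the image of an isolated vertex of $F'$.
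\end{itemize}
Then $\psi$ extends to a bijection that respects the partitions and maps no edge of $F'$ to an edge of $\overline H$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:ext}]
Choose $\gamma\ll\eps_1\ll\eps_2\ll\eps_3\ll\mu\ll\alpha$, and assume that $C$ is even. Let $(A_0,B_0)$ witness extremality.

We first show that $G$ has a vertex $v^*$ of even degree. Otherwise $p(G)=2$, and in a maximum cut each vertex $v$ has at least $(d(v)+1)/2$ neighbours on the other side. Taking the smaller side for $X$ gives $\tau\le v(G)/4+e(G)/2\le n/2-\alpha n/4$. As $\delta(H)\ge n/2$, every $(k-1)$-subset of $B_0$ then has at least $\alpha n/4$ neighbours in $B_0$. This gives more than $\gamma n^k$ edges of type $0$, a contradiction.

We run two cases in parallel.
\begin{itemize}
\item \emph{Case I:} at most $\eps_2n^k$ edges have type $2$. Put $\eps:=\eps_3$ and $g:=2$.
\item \emph{Case II:} more than $\eps_2n^k$ edges have type $2$, so (E1) holds. Put $\eps:=\eps_1$ and $g:=1$.
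\end{itemize}
Every $(k-1)$-set has no more non-neighbours in $A_0$, outside itself, than neighbours in $B_0$. Applying this to sets of types $0$ and $2$, we see that there are at most $k\gamma n^k$ non-edges of type $1$, and in Case~I at most $k\eps_2n^k$ non-edges of type $3$.

Let $A$ be the set of vertices forming an edge with at least $\mu n^{k-1}$ of the $(k-1)$-subsets of $B_0$, and let $B:=V(H)\setminus A$. A vertex of $A\setminus A_0$ lies in at least $\mu n^{k-1}$ edges of type $0$, and a vertex of $A_0\setminus A$ lies in at least that many non-edges of type $1$. Hence $|A\triangle A_0|\le2k\gamma n/\mu$.

From now on, types refer to $(A,B)$. A $k$-set is \emph{missing} if it is a non-edge of type $1$ or, in Case~I, a non-edge of type $3$. There are at most $\eps^2n^k/k$ missing sets. Call a vertex \emph{typical} if it lies in at most $\eps n^{k-1}$ of them. All but at most $\eps n$ vertices are typical. Moreover:
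\begin{itemize}
\item[(P1)] each vertex of $B$ lies in at most $2\mu n^{k-1}$ edges of type $0$;
\item[(P2)] each vertex of $H$ lies in at least $\mu n^{k-1}/2$ edges of type $1$.
\end{itemize}
The definition of $A$ gives (P1), and (P2) for vertices of $A$. For $v\in B$, apply the codegree condition to the $(k-1)$-subsets of $B$ containing $v$. By (P1), $v$ lies in at least $\alpha n\binom{n/3}{k-2}-2k\mu n^{k-1}\ge\mu n^{k-1}$ edges of type $1$.

\step{The plan.}
Choose an optimal set $X$ that contains one end of each single-edge component of $G$ and, subject to this, is as small as possible. Moving a vertex $v$ into or out of $X$ changes $f$ by
\begin{equation}\label{eq:toggle}
\pm\bigl(1+|N_G(v)\cap X|-|N_G(v)\setminus X|\bigr),
\end{equation}
with the plus sign when $v$ enters $X$. So each $u\in X$ has a neighbour outside $X$, and $d(u)\ge2$ unless $u$ lies in a single-edge component. Also, each vertex outside $X$ of degree at least $2$ has a neighbour in $X$. Hence every vertex is within distance $2$ of $X$. We can therefore choose $X_0\subseteq X$ of size $\mu n$ whose vertices are at distance at least $10$ from each other, from $v^*$, and in Case~II from all edges of $G[X]$. Each vertex of $X_0$ will be used at most once.

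We maintain a set $A'\subseteq V(F)$ of vertices intended for $A$. Initially it consists of $X$ and one private vertex from each edge of $G[X]$ and of $G-X$, so $|A'|=\tau$. If a vertex of $A'$ is embedded in $B$, we delete it from $A'$. Vertices outside $A'$ are always embedded in $B$. An edge is \emph{finished} once it has been mapped onto an edge of $H$.

An edge of $G[X]$ or $G-X$ whose ends are embedded can be finished \emph{freely}: send its $k-3$ private vertices outside $A'$ to unused vertices of $B$, and the last one to any unused neighbour. In Steps 1--4 only $O(\eps n)$ vertices are embedded or reserved, and these count as used.

\step{Step 1: making room in $A$.}
A \emph{fan} with centre $z$ consists of $\Delta$ edges through $z$ which are otherwise disjoint and whose other vertices are typical vertices of $B$. Let $\ell:=\max\{0,\tau+C/2-|A|\}$, so $\ell\le\eps n$. We claim that there are $\ell$ disjoint fans with centres in $B$.

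Suppose fewer than $\ell$ have been found. They use at most $k\Delta\ell$ vertices. Each $(k-1)$-subset of $B$ has at least $\ell+C/2$ neighbours in $B$. So there are at least $(\ell+C/2)\binom{n/3}{k-1}$ pairs $(S,z)$ in which $S$ is a $(k-1)$-set of unused typical vertices of $B$ and $z\in N(S)\cap B$. By (P1), at most $2k\Delta\mu\ell n^{k-1}\le\ell\binom{n/3}{k-1}$ of these pairs have $z$ used. Since $C$ is large, some unused $z$ is paired with more than $k\Delta n^{k-2}$ sets $S$. A greedy choice gives $\Delta$ disjoint ones, and the claim follows.

By (P2), we can add a fan centred at each atypical vertex of $A$, keeping all fans disjoint. Reserve all these fans.

For each fan, take a fresh $u\in X_0$ and send it to the centre. Map the edges from $u$ to $V(G)\setminus X$ onto edges of the fan, and release the rest of the fan. Next send the neighbours of $u$ in $X$ to unused typical vertices $y\in A$. We require that, for the image $x$ of each neighbour of $u$ outside $X$, the pair $xy$ lies in at least $\mu n^{k-2}$ edges of type $1$. A pair that fails this lies in at least $\mu n^{k-2}$ missing sets of type $1$, so each typical $x$ excludes at most $\eps n/\mu$ vertices $y$. Finally, finish all remaining edges of $G[N[u]]$. Use edges of type $1$ for those between $X$ and its complement, and finish the others freely. Each fan centred in $B$ reduces $|A'|$ by at least one.

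\step{Step 2: atypical vertices of $B$.}
For each atypical $z\in B$ that is still unused, (P2) gives an edge of type $1$ through $z$ whose other vertices are typical and unused. Take a fresh $u\in X_0$ and a neighbour $w\notin X$. Map the edge $uw$ onto this edge, sending $u$ into $A$ and a private vertex to $z$. All unused vertices are now typical.

\step{Step 3: the edges of $G[X]$.}
In Case~II only, send the non-isolated vertices of $G[X]$ to unused vertices of $A$, and finish all edges of $G[X]$ freely. By (E1) there are at most $\gamma n$ of them.

\step{Step 4: balancing.}
The deficit $s:=|A|-|A'|$ now satisfies $C/2\le s=O(\eps n)$. To \emph{toggle} a core vertex is to change its membership of $X$ and of $A'$, and to update the private vertices of its edges. An edge with neither end in $X$ gets one private vertex in $A'$, an edge with one end in $X$ gets none, and an edge with both ends in $X$ gets $g-1$. In Case~I, if $s$ is odd, toggle $v^*$. By~\eqref{eq:toggle} this changes $s$ by an odd number of absolute value at most $\Delta+1$. So in both cases we may assume that $g\mid s$ and $s\ge C/3$.

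Take a fresh $u\in X_0$ and a neighbour $w\notin X$. Let $a$ and $b$ be the changes in $|A'|$ caused by toggling $u$ and $w$, respectively. Then $|a|,|b|\le\Delta+1$. Only the edge $uw$ is affected by both toggles, so toggling both changes $|A'|$ by $a+b-g$. One of these three numbers is positive. In Case~I they are all nonnegative by optimality, and they cannot all vanish. In Case~II we have $a=d(u)-1$, and if this is zero, then $uw$ is a component and $b=1$.

Since $\eps\ll\mu$, at least $2s$ fresh vertices $u$ give the same pair $(a,b)$. Let $j$ be a positive member of $\{a,b,a+b-g\}$. Then
\[
h:=(a+b-g)+(j-1)a+(j-1)b\equiv-g\pmod j .
\]
As $g\mid s$, there is $0\le i<j$ with $ih\equiv s\pmod j$. Since $ih=O(1)$ and $C$ is large, $s-ih$ is a nonnegative multiple of $j$. Hence $s$ is a sum of at most $2s$ terms from $\{a,b,a+b-g\}$. Perform the corresponding toggles at distinct vertices $u$. Now $|A'|=|A|$.

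In Case~II these toggles may create edges with both ends in $X$. For each toggled $w$ they form a star centred at $w$, and we finish this star on edges of type $2$. This is possible because $\eps=\eps_1\ll\eps_2$: at least $\eps_2n^k/2$ edges of type $2$ consist of unused vertices. So some vertex of $A$ lies in $\eps_2n^{k-1}$ of them, and hence in $\Delta$ that are otherwise disjoint. The core vertices go to $A$ and the private vertices to $B$, so $A'$ is unchanged.

\step{Step 5: completion.}
Let $F'$ be the spanning subgraph of $F$ formed by the unfinished edges. Each of them has one vertex in $A'$, or possibly three in Case~I. The groups of core vertices embedded above are pairwise non-adjacent, and all edges inside each group are finished. So each unfinished edge has at most one embedded vertex. Every atypical vertex is the image of a fan centre or of a private vertex of a finished edge, and such vertices are isolated in $F'$.

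Apply Lemma~\ref{lem:pack}, with $\sqrt\eps$ in place of $\eps$ and with the missing sets as the edges of $\overline H$. The resulting bijection maps every unfinished edge to an edge of $H$, and so is an embedding of $F$.
\end{proof}

\section{Non-separable graphs}\label{sec:nonsep}

Linear codegree lets every pair of host vertices be extended to an edge, so one might expect Theorem~\ref{thm:main} to hold for all bounded-degree graphs. It does not, even up to a constant factor independent of $\Delta$.

\begin{proposition}\label{prop:nonsep}
For every $k\ge3$ there is $c>0$ such that the following holds for all large $\Delta$. There are arbitrarily large graphs $G$ of maximum degree $\Delta$ with $p(G)=\infty$, $\todd(G)\le2n/\Delta$ and $t_k(G)\ge cn$, where $n=v(G^{(k)})$.
\end{proposition}

\begin{proof}
By Friedman's theorem~\cite{Fri}, there are arbitrarily large $\Delta$-regular graphs $J$ whose nontrivial eigenvalues have absolute value at most $3\sqrt\Delta\le\Delta/(4k)$. Put $m:=e(J)$. By the expander mixing lemma, a set of $xv(J)$ vertices spans at most $(x^2+x/(4k))m$ edges. Let $G$ be obtained by subdividing every edge of $J$ once. Then $p(G)=\infty$, $\todd(G)\le v(J)\le2n/\Delta$, and $n\le2km$.

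Let $r:=32k^3$. Form a set $A$ from disjoint sets $A_S$, one for each $(k-1)$-subset $S$ of $[r]$, each of size $\lfloor n/(4k\binom r{k-1})\rfloor$. Split the other vertices into sets $B_1,\dots,B_r$ of size at most $n/r$. The edges of $H$ are all $k$-sets with at least two vertices in $A$, and all sets consisting of a vertex of some $A_S$ and $k-1$ vertices of $\bigcup_{i\in S}B_i$. Then $\delta(H)\ge|A_S|\ge cn$ for a suitable $c=c(k)$.

Suppose that $G^{(k)}$ is embedded in $H$. Call an edge of $J$ \emph{plain} if neither its subdivision vertex nor any of the associated private vertices is mapped to $A$. Since $|A|\le m/2$, at least $m/2$ edges are plain. Let $X_i$ be the set of vertices of $J$ mapped to some $A_S$ with $i\in S$, and put $x_i:=|X_i|/v(J)$. Then $\sum_ix_i\le k-1$. If the subdivision vertex of a plain edge is mapped to $B_i$, then both ends of that edge lie in $X_i$. So the number of plain edges is at most
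\[
\sum_{i=1}^r\min\left\{\frac{2k}r,\ x_i^2+\frac{x_i}{4k}\right\}m\le\sum_{i=1}^r\left(\sqrt{\frac{2k}r}+\frac1{4k}\right)x_im\le\frac{k-1}{2k}\,m<\frac m2,
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

We have found the codegree threshold for the expansion of each bounded-degree separable graph up to an additive constant. The proof does not identify that constant, and the exact value remains open in general. Mycroft~\cite{Myc} conjectured that his bounds for $k$-partite tiles hold with a constant error term, and this was disproved in~\cite{GHZ}. Corollary~\ref{cor:tiling} shows that the conjecture is true for $k$-partite expansions.

Two extensions seem natural. One is to let the maximum degree grow with $n$, as is done for trees above codegree $n/2$ in~\cite{RSSWZ}. The other is to find the parameter that replaces $\todd(G)$ for expanders, which must be different by Proposition~\ref{prop:nonsep}.

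\appendix

\section{Proof of Lemma~\ref{lem:part}}\label{app:part}

We use dependent random choice (see~\cite{FS}). Choose $t$ with $(1-\alpha/2)^t\le\alpha/16$, and put $\theta_1:=\alpha^2/(32t)$ and $\eps:=\theta_1^3/(8t)$. Call a pair $(a,b)$ \emph{close} if $a,b\in N(S)$ for at least $\eps n^{k-1}$ tuples $S$.

Choose $T_1,\dots,T_t\in V(H)^{k-1}$ uniformly and independently. The expected number of vertices outside $\bigcup_jN(T_j)$ is at most $\alpha n/16$. The expected number of pairs that lie in a common $N(T_j)$ but are not close is at most $t\eps n^2$. By Markov's inequality, we may fix the tuples so that these numbers are at most $\alpha n/4$ and $\theta_1^3n^2/2$. From the sets $N(T_j)\setminus\bigcup_{i<j}N(T_i)$, discard those with fewer than $\alpha n/(4t)$ vertices, and call the others $U_1,\dots,U_r$. They cover all but at most $\alpha n/2$ vertices.

Let $\mathcal S_j(a)$ be the family of tuples $S$ with $a\in N(S)$ and $|N(S)\cap U_j|\ge\theta_1n$. Say that $a$ is \emph{attached} to $j$ if $|\mathcal S_j(a)|\ge\theta_1n^{k-1}$. Every tuple of distinct vertices has at least $\alpha n/(2t)$ neighbours in some $U_j$, so every vertex is attached to some $j$.

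At most $\theta_1n^k$ pairs $(S,a)$ satisfy both $a\in N(S)\cap U_j$ and $|N(S)\cap U_j|<\theta_1n$. A vertex of $U_j$ that is not attached to $j$ lies in at least $\alpha n^{k-1}/4$ such pairs. So there are at most $4\theta_1n/\alpha\le|U_j|/2$ such vertices. Put each vertex of $U_j$ that is attached to $j$ into $V_j$. Put every remaining vertex into some $V_j$ such that it is attached to $j$. Then $|V_j|\ge\alpha n/(8t)$. For $a\in V_j$, set $\mathcal S(a):=\mathcal S_j(a)$.

Let $a,b\in V_j$ and $S\in\mathcal S(a)$. There are at least $\theta_1^3n^{k+1}$ triples $(a_1,S_2,a_2)$ with $a_1\in N(S)\cap U_j$, $S_2\in\mathcal S(b)$ and $a_2\in N(S_2)\cap U_j$. In at most $\theta_1^3n^{k+1}/2$ of them, $(a_1,a_2)$ is not close. Each of the others admits at least $\eps n^{k-1}$ choices of $S_1$. After discarding $O(n^{2k-1})$ tuples with a repeated vertex, at least $\eps\theta_1^3n^{2k}/4\ge\theta n^{2k}$ chains remain. \qed

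\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

We use the lopsided local lemma~\cite{ES,LS} in the following form. Suppose that finitely many events are the vertices of a graph. Suppose that conditioning on the non-occurrence of any set of non-neighbours of an event does not increase its probability, and that the probabilities in each closed neighbourhood sum to at most $1/4$. Then with positive probability none of the events occurs.

Call a vertex \emph{free} if it is not in the domain or the image of $\psi$. Each of the four classes has at least $\alpha n/4$ free vertices. Extend $\psi$ to a uniformly random bijection respecting the partitions. For an injection $\pi$ between free vertices that respects the partitions, let $E_\pi$ be the event that the bijection extends $\pi$. If $\pi$ has $j\le k$ points in its domain, then $\Pr(E_\pi)=O(n^{-j})$. The \emph{bad} events are those $E_\pi$ for which $\pi$ is defined on the free vertices of an edge $e$ of $F'$, and $\psi\cup\pi$ maps $e$ to an edge of $\overline H$. By (i), $j\in\{k-1,k\}$. Join two bad events if their domains or their images intersect.

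By (ii), each edge $e$ gives $O(\eps n^j)$ bad events. So the bad events whose domain contains a given vertex have total probability $O(\eps)$. Now consider those whose image contains a given free vertex. By (ii), each of the at most $n$ edges with $j=k$ contributes $O(\eps/n)$. Each of the at most $\Delta\eps n$ edges with $j=k-1$ contributes $O(1/n)$. Hence every closed neighbourhood has total probability $O(\eps)\le1/4$.

The conditioning requirement is checked by the switching argument of~\cite{ES,LS}. Let $\mathcal N$ be the event that none of some given non-neighbours of $E_\pi$ occurs. Let $\pi'$ be another injection of the same kind with the same domain. Take a class-preserving permutation $\vartheta$ with $\vartheta\circ\pi=\pi'$ that maps $\operatorname{im}\pi'\setminus\operatorname{im}\pi$ onto $\operatorname{im}\pi\setminus\operatorname{im}\pi'$ and fixes all vertices outside the two images. Composing a bijection in $E_\pi$ with $\vartheta$ changes a value only if the point lies in the domain of $\pi$ or the new value lies in the image of $\pi$. So composition maps $E_\pi\cap\mathcal N$ injectively into $E_{\pi'}\cap\mathcal N$. The events $E_{\pi'}$ with this domain are equally likely and partition the space. Thus $\Pr(E_\pi\mid\mathcal N)\le\Pr(E_\pi)$, and the local lemma gives the required bijection. \qed

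\end{document}
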